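\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
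\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Steady gaseous stars with meridional circulation\\ for the compressible Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the 3-D compressible Euler--Poisson system has steady classical solutions of compact support in which the gas circulates in the meridian planes. For every adiabatic exponent $6/5<\gamma<2$, two families of such stars are constructed near the Lane--Emden star. In the first, the circulation fills the whole star up to its physical vacuum boundary, and the entropy and the angular momentum are prescribed functions of the stream function. In the second, the gas is isentropic and circulates in a central core. The momentum is represented by an azimuthal vector potential, whose equation is lifted to $\R^5$. The main difficulty is that the sound speed vanishes on the surface. A sublinear absorption term, controlled at the poles by a five dimensional barrier, keeps the flow subsonic there.
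\end{abstract}

\section{Introduction and main results}

A body of inviscid gas, held together by its own gravity, is in a steady state when
\begin{equation}\label{EP}
\begin{cases}
\dv(\rho\bu)=0,\\
\dv(\rho\bu\otimes\bu)+\nabla p=\rho\nabla\Phi,\\
\dv(\rho\cB\bu)=\rho\bu\cdot\nabla\Phi,\\
-\Delta\Phi=\rho
\end{cases}
\qquad\text{in }\R^3 .
\end{equation}
The first three lines are the balance laws for mass, momentum and energy of a gas with density $\rho$ and velocity $\bu$. The function $\Phi$ is the Newtonian potential of $\rho$, in units where $4\pi G=1$. We consider an ideal polytropic gas with entropy $S$. Its pressure $p$, enthalpy $h$, sound speed $c$ and Bernoulli function $\cB$ are
\begin{equation}\label{eos}
p=\frac{e^S\rho^\gamma}{n+1},\qquad h=e^S\rho^{1/n},\qquad c^2=\frac hn,\qquad \cB=\frac{|\bu|^2}{2}+h,\qquad\text{where } n=\frac1{\gamma-1}.
\end{equation}
Throughout the paper $6/5<\gamma<2$, that is, $1<n<5$.

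Steady stars in motion have been constructed by variational methods \cite{AB,Li,LS}, by perturbation of a spherical star \cite{Hei,JM,SW1}, and by global continuation \cite{SW2}. Variable entropy is treated in \cite{Wu,JSW2}, magnetic fields in \cite{JSW1}, and star--planet systems in \cite{Chen}. In all these works every particle travels on a circle about a fixed axis. Real stars also carry currents in the meridian planes \cite{Tas}. Steady configurations with such currents were computed numerically by Eriguchi, M\"uller and Hachisu \cite{EMH} and, in general relativity, by Birkl, Stergioulas and M\"uller \cite{BSM}. For a homogeneous incompressible fluid, figures with internal motion have been known since Dedekind and Riemann \cite{Ch2}. As far as we know, there has been no existence theorem for a compressible star whose velocity has a meridional part.

This paper gives such a theorem, both for the full system and for the isentropic one. We start from the method that Bae and Weng \cite{BW} devised for subsonic flows with swirl of the electrostatic Euler--Poisson system in a cylinder. They describe the rotational part of the flow by a vector potential, and they remove the singularity on the axis by dividing its azimuthal component by the radius and reading the equation in $\R^5$. This lifting goes back at least to Ni \cite{Ni}; see \cite{RS} for a recent application to vortex rings.

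We also borrow three other ideas. That a sublinear absorption forces a solution to be flat or to vanish is the basis of the theory of dead cores \cite{Diaz}. Our isentropic flow is a perturbation of an explicit solution of Prendergast \cite{Pre}, which belongs to the family of spherical vortices discussed in \cite{Mof}. The way we linearize at this solution follows Mignot \cite{Mig}. Compactly supported steady flows of an incompressible fluid without gravity were obtained by other methods in \cite{Gav,DEP}.

\medskip
We use cylindrical coordinates $\bx=(x_1,x_2,x_3)=(x,r\cos\theta,r\sin\theta)$ with the frame $\be_x,\be_r,\be_\theta$, and we put $R=|\bx|$. A function is \emph{axisymmetric} if it depends only on $(x,r)$, and \emph{symmetric} if it is also even in $x$. A vector field is axisymmetric if its components in this frame are. We write
\[
\bu=\bu_m+u_\theta\be_\theta,\qquad \bu_m=u_x\be_x+u_r\be_r,
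\]
and call $\bu_m$ the \emph{meridional velocity}. The background solution is the Lane--Emden star, for which we refer to \cite[Chapter IV]{Ch1}.

\begin{proposition}\label{LE}
The radial solution of $-\Delta\vp_0=(\vp_0)_+^n$ in $\R^3$ with $\vp_0(0)=1$ satisfies $\vp_0''(0)<0$ and $\vp_0'(R)<0$ for $R>0$, and it vanishes at a finite radius $R_*$. The density $\rho_0=(\vp_0)_+^n$, together with $\bu=0$ and $S=0$, solves \eqref{EP}.
\end{proposition}

We denote by $B_\varrho$ the ball of radius $\varrho$ about the origin, and we fix $\BB=B_{2R_*}$. The norm of $C^{k,\alpha}(\overline\BB)$ is written $\|\cdot\|_{k,\alpha}$, and the supremum norm is written $\|\cdot\|_0$.

\begin{problem}[Main problem]\label{prob}
Find axisymmetric $\rho,\bu,S\in C^1(\R^3)$, with $\rho\ge0$ of compact support, such that:
\begin{itemize}
\item[(i)] the system \eqref{EP} holds at every point of $\R^3$;
\item[(ii)] the star $\Omega=\{\rho>0\}$ is a $C^2$ domain with a physical vacuum boundary, that is, $c^2\in C^1(\overline\Omega)$ and $\nabla c^2\ne0$ on $\p\Omega$;
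\item[(iii)] $\bu_m\not\equiv0$ in $\Omega$.
\end{itemize}
\end{problem}

\begin{theorem}[Circulation in the whole star]\label{main1}
Let $\cS,\Lambda\in C^\infty([0,\infty))$ satisfy
\begin{equation}\label{profiles}
\cS(0)=\Lambda(0)=0,\qquad \cS'>0,\qquad \Lambda\Lambda'\ge0,
\end{equation}
and set $q=1/(2n+5)$. There is $A_0>0$ such that, for each $A\ge A_0$, there are $\eps_0,C>0$ with the following property. For $0<\eps\le\eps_0$, Problem \ref{prob} has a solution which satisfies {\rm(a)--(c)}.
\begin{itemize}
\item[(a)] $\|\rho-\rho_0\|_0\le C\eps^2$, and $|\bu|\le C\eps\,c^{2n+2}$ in $\Omega$. In particular the Mach number is uniformly small and tends to zero at the surface.
\item[(b)] There are a constant $K_0$ and a symmetric function $\psi\in C^2(\R^3)$, positive in $\Omega\setminus\{r=0\}$ and zero elsewhere, such that in $\Omega$
\[
\rho\bu_m=\eps\curl\Big(\frac\psi r\be_\theta\Big),\quad ru_\theta=\eps\Lambda(\psi),\quad S=\eps^2\cS(\psi),\quad \cB-\Phi=K_0+\frac{\eps^2A\,\psi^{1+q}}{1+q}.
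\]
\item[(c)] $\bu_m\neq0$ almost everywhere in $\Omega$, and almost every particle describes a closed loop in the $(x,r)$ half-plane. Moreover, $u_x>0$ on the part of the axis inside $\Omega$, and $u_x(0)\ge\eps/C$.
\end{itemize}
\end{theorem}

\begin{theorem}[Isentropic stars]\label{main2}
There is $\ell_0>0$ such that, for each $\ell\in(0,\ell_0]$, there are $\eps_0,C>0$ with the following property. For $0<\eps\le\eps_0$, Problem \ref{prob} has a solution with $S\equiv0$ and
\[
\|\rho-\rho_0\|_0\le C\eps^2,\qquad \|\bu\|_0\le C\eps,\qquad u_x(0)\ge\eps/C,\qquad \bu=0\ \text{ outside }B_{7\ell}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{main1} allows $\Lambda\equiv0$, which gives circulating stars that do not rotate. It also allows $\Lambda(\psi)=k\psi$ with any $k\in\R$. The scaling $(\rho,\bu,S,\Phi)\mapsto(k^{2n}\rho,k\bu,S,k^2\Phi)(k^{n-1}\bx)$, $k>0$, multiplies the mass by $k^{3-n}$. So for $\gamma\ne4/3$ both theorems yield stars of any given mass.
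\end{remark}

\begin{remark}
No solution of Problem \ref{prob} has $\p_RS\neq0$ throughout $\Omega\setminus\{0\}$. Indeed, the stream function $\int_0^r\rho u_x\,s\,ds$ is $C^2$ for $r>0$, and it vanishes on the axis and far from the star. By Sard's theorem it has a closed regular level curve in $\{r>0\}$, along which $S$ is constant. Where the polar angle is largest, this curve is tangent to $\bx$, so $\p_RS=0$ there. Thus circulation cannot be added to a star while keeping its entropy strictly monotone in $R$.
\end{remark}

\begin{remark}
The flows constructed here are adiabatic and of small amplitude, and the surface is at rest. We make no claim about uniqueness or stability. We do not know whether an isentropic star can circulate up to its surface.
\end{remark}

Two difficulties arise that are absent from flows in a cylinder. The first is that $c=0$ on $\p\Omega$. If the gas moves along the surface, the flow is supersonic nearby and the equation for $\psi$ changes type. On the other hand, imposing $\bu=0$ on $\p\Omega$ in addition to $\psi=0$ overdetermines this equation. We therefore choose the Bernoulli function so that it contributes the absorption $A\psi^q$, which makes $\psi$ flat at the surface without a second boundary condition. The entropy contributes a source proportional to the temperature, which keeps $\psi$ positive.

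The second difficulty is that $\psi$ vanishes on the axis, so the absorption is ineffective near the poles and the usual barriers fail. In $\R^5$ the axis has codimension four. There we can use a barrier with a conical ridge along the axis, whose Laplacian replaces the missing absorption.

In \S\ref{sec2} we reduce \eqref{EP} to equations for a potential and a lifted stream function. In \S\ref{sec3} each of these equations is solved with frozen coefficients. The theorems are proved by iteration in \S\ref{sec4}.

\section{Decomposition of the momentum for axisymmetric stars}\label{sec2}

Since $\rho\bu$ is divergence free, its Helmholtz decomposition has no gradient part. Fix functions $\cS,\cK\in C^1$ and $\Lambda\in C^2$ of one variable, all vanishing at $0$. Given axisymmetric functions $\rho>0$ and $\chi$, define
\begin{equation}\label{defv}
\bV=r\chi\,\be_\theta,\qquad \psi=r^2\chi,\qquad
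\bv=\frac1\rho\curl\bV+\frac{\Lambda(\psi)}{\psi}\bV,\qquad w=\cK(\psi)-\frac{|\bv|^2}{2}.
\end{equation}
For $r>0$ we have $\curl\bV=r^{-1}(\psi_r\be_x-\psi_x\be_r)$. We look for a solution in the form
\begin{equation}\label{ansatz}
\bu=\eps\bv,\qquad S=\eps^2\cS(\psi),\qquad h=\vp+\eps^2w,
\end{equation}
where $\vp-\Phi$ is constant. With $\bb=\nabla\log\rho$ and $b_r=\bb\cdot\be_r$, set
\begin{equation}\label{defM}
\cM\chi:=-\rho\dv\Big(\frac{\nabla\psi}{\rho r^2}\Big)
=-\Big(\chi_{xx}+\chi_{rr}+\frac3r\chi_r\Big)+\bb\cdot\nabla\chi+\frac{2b_r}{r}\chi .
\end{equation}
The next lemma is a form of the classical Crocco and Bragg--Hawthorne equations.

\begin{lemma}\label{crocco}
Let $\Omega$ be an axisymmetric open set, and let $\rho,\vp\in C^1(\Omega)$ and $\bV\in C^2(\Omega)$ be axisymmetric, with $\rho>0$. Suppose that the functions in \eqref{ansatz} satisfy $h=e^S\rho^{1/n}$ and
\begin{equation}\label{GS}
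\cM\chi=\rho^2\Big(\frac h\gamma\cS'(\psi)+\frac{\Lambda\Lambda'(\psi)}{r^2}-\cK'(\psi)\Big)\qquad\text{in }\Omega\setminus\{r=0\}.
\end{equation}
Then the first three equations of \eqref{EP} hold in $\Omega$, with $\nabla\Phi=\nabla\vp$.
\end{lemma}

\begin{proof}
By continuity it suffices to consider $r>0$. Clearly $\dv(\rho\bu)=0$ and $\bu\cdot\nabla\psi=0$. Since $\cB-\vp=\eps^2\cK(\psi)$, the energy equation follows. The vorticity is
\[
\curl\bu=\rho\Lambda'(\psi)\bu_m+\eps\frac r\rho(\cM\chi)\,\be_\theta,
\qquad\text{so}\qquad
(\curl\bu)\times\bu=\eps^2\Big(\frac{\cM\chi}{\rho^2}-\frac{\Lambda\Lambda'(\psi)}{r^2}\Big)\nabla\psi .
\]
By \eqref{eos}, $\nabla p/\rho=\nabla h-(h/\gamma)\nabla S$. Hence
\[
\bu\cdot\nabla\bu+\frac{\nabla p}\rho-\nabla\vp=(\curl\bu)\times\bu+\nabla(\cB-\vp)-\frac h\gamma\nabla S,
\]
and the right-hand side vanishes by \eqref{GS}.
\end{proof}

We normalize the potential by $\vp(0)=1$, and put
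\[
\cG f(\bx)=\frac1{4\pi}\int_\BB f(\bx')\Big(\frac1{|\bx-\bx'|}-\frac1{|\bx'|}\Big)d\bx'.
\]
The \emph{reduced problem} is to find symmetric functions $\sigma\in C^1(\overline\BB)$, $\vp\in C^2(\overline\BB)$ and $\chi$ such that, with
\begin{equation}\label{defrho}
\rho=\vp_+^n\,e^{\sigma},\qquad \Omega=\{\vp>0\}\Subset\BB,
\end{equation}
the following conditions hold.
\begin{itemize}
\item[(R1)] $\vp=1+\cG\rho$ in $\BB$.
\item[(R2)] $\bV\in C^2(\Omega)$, and \eqref{GS} holds with $h=\vp+\eps^2w$.
\item[(R3)] The functions $\bv$, $\psi$ and $w/\vp$, extended by zero outside $\Omega$, belong to $C^1(\R^3)$, and
\begin{equation}\label{sig}
\sigma=n\log\Big(1+\eps^2\frac w\vp\Big)-n\eps^2\cS(\psi).
\end{equation}
\end{itemize}
Equation \eqref{sig} is the relation $h=e^S\rho^{1/n}$. The main theorems will be deduced from the following two statements. In both, $\vp$ is the function $\vp[\sigma]$ of Lemma \ref{pot} below.

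\begin{theorem}\label{red1}
Let $\cS,\Lambda,q$ be as in Theorem \ref{main1}, and let $\cK(\psi)=A\psi^{1+q}/(1+q)$. If $A$ is large, and $\eps$ is small depending on $A$, then the reduced problem has a solution with $\psi\in C^2(\R^3)$ and
\[
\|\sigma\|_0\le C\eps^2,\qquad \chi(0)\ge1/C,\qquad \chi>0\ \text{ and }\ |\bv|\le C\vp^{n+1}\ \text{ in }\Omega,
\]
where $C$ does not depend on $\eps$.
\end{theorem}

\begin{theorem}\label{red2}
There are $q\in(0,1/5]$ and $\ell_0>0$ with the following property. Let $0<\ell\le\ell_0$ and
\[
\cS=0,\qquad \Lambda(\psi)=\psi/\ell,\qquad \cK(\psi)=\frac{|\psi/\ell^2|^{1+q}}{1+q}.
\]
If $\eps$ is small depending on $\ell$, then the reduced problem has a solution with
\[
\|\sigma\|_0\le C\eps^2,\qquad \|\bv\|_0\le C,\qquad \chi(0)\ge1/2,\qquad \chi=0\ \text{ outside }B_{7\ell},
\]
where $C$ does not depend on $\eps$.
\end{theorem}

\section{Boundary value problems associated with (R1)--(R3)}\label{sec3}

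\subsection{The equation for the potential}

The following lemma rests on the well-known nondegeneracy of the Lane--Emden star; compare \cite{JM,SW1}. We include the proof for completeness.

\begin{lemma}\label{pot}
There is $\delta_0\in(0,1/2)$ such that, for each symmetric $\sigma$ with $\|\sigma\|_{C^1(\overline\BB)}\le\delta_0$, equation {\rm(R1)} has a symmetric solution $\vp=\vp[\sigma]$ with
\begin{equation}\label{potest}
\|\vp-\vp_0\|_{C^1(\overline\BB)}\le C\|\sigma\|_0,\qquad \|\vp-\vp_0\|_{2,1/2}\le C\|\sigma\|_0^{1/2}.
\end{equation}
The map $\sigma\mapsto\vp[\sigma]$ is continuous from the uniform topology into $C^2(\overline\BB)$. Moreover, $\Omega\subset B_{3R_*/2}$, $\vp\le1$, and in $\BB$
\begin{equation}\label{mono}
\bx\cdot\nabla\vp<0\ \text{ for }\bx\ne0,\qquad x\,\p_x\vp<0\ \text{ for }x\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $n>1$, the map $(\vp,\sigma)\mapsto\vp-1-\cG(\vp_+^ne^\sigma)$ is $C^1$ on symmetric continuous functions on $\overline\BB$. It vanishes at $(\vp_0,0)$. Its derivative in $\vp$ at this point is the identity minus the compact operator $g\mapsto\cG(n(\vp_0)_+^{n-1}g)$.

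Let $g$ be in the kernel, and extend it to $\R^3$ by the formula $g=\cG(n(\vp_0)_+^{n-1}g)$. Then $g\in C^2$ and $g(0)=0$. Its coefficients $g_l(R)$ along the Legendre polynomials $P_l(x/R)$ vanish for odd $l$, and they satisfy
\[
-(R^2g_l')'+l(l+1)g_l=nR^2(\vp_0)_+^{n-1}g_l,\qquad g_l(0)=0 .
\]
For $l=0$ this gives $g_0\equiv0$. For $l\ge2$, $g_l$ is a multiple of $R^{-l-1}$ when $R>R_*$. The positive function $\omega=-\vp_0'$ solves the same equation with $l=1$. It is comparable to $R$ near $0$, and is a multiple of $R^{-2}$ for $R>R_*$. Multiplying the equation by $g_l$ and integrating by parts, we obtain
\[
\int_0^\infty\Big(R^2\omega^2|(g_l/\omega)'|^2+\big(l(l+1)-2\big)g_l^2\Big)dR=0 .
\]
Hence $g=0$. The implicit function theorem now gives $\vp[\sigma]$, continuous in the uniform topology, with $\|\vp-\vp_0\|_0\le C\|\sigma\|_0$.

It follows that $\Omega\subset B_{3R_*/2}$ and $\|\rho-\rho_0\|_0\le C\|\sigma\|_0$, which gives the first estimate in \eqref{potest}. Then $\rho$ is bounded in $C^1$, so $\|\rho-\rho_0\|_{0,1/2}\le C\|\sigma\|_0^{1/2}$ by interpolation. The second estimate follows from the Schauder estimate for Newtonian potentials, and the continuity in $C^2$ follows by interpolation.

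Finally, $\vp_0'(R)/R$ is bounded above by a negative constant in $\BB$. By symmetry, $|\nabla(\vp-\vp_0)|\le C|\bx|\,\|\vp-\vp_0\|_{C^2}$ and $|\p_x(\vp-\vp_0)|\le |x|\,\|\vp-\vp_0\|_{C^2}$. This proves \eqref{mono} for small $\delta_0$, and hence $\vp\le\vp(0)=1$.
\end{proof}

\subsection{The equation for $\chi$ in five dimensions}

As in \cite{BW}, we identify a function of $(x,r)$ with a function of $\by=(x,y')\in\R\times\R^4$, where $r=|y'|$. We use the same symbol for an axisymmetric set in $\R^3$ and for its counterpart in $\R^5$. The second order part of \eqref{defM} then becomes $-\Delta_\by$. From now on, integrals and the spaces $L^2$ and $H^1$ refer to $\R^5$ unless stated otherwise. Put
\[
\fa_\rho(\chi,\eta)=\int\frac1\rho\Big(\nabla\chi+\frac{2\chi}r\be_r\Big)\cdot\Big(\nabla\eta+\frac{2\eta}r\be_r\Big)d\by .
\]
By Hardy's inequality $\|\chi/r\|_{L^2}\le\|\nabla\chi\|_{L^2}$, this form is bounded on $H^1(\R^5)$ when $1/\rho$ is bounded. Since $2r^{-1}\p_r(\chi\eta)+4r^{-2}\chi\eta=2r^{-3}\p_r(r^2\chi\eta)$, an integration by parts shows that $\fa_\rho$ is the form associated with $\rho^{-1}\cM$. In the same way,
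\begin{equation}\label{coer}
\fa_1(\chi,\chi)=\int|\nabla\chi|^2,\qquad\text{and hence}\qquad \fa_\rho(\chi,\chi)\ge\frac1{\sup\rho}\int|\nabla\chi|^2 .
\end{equation}
Thus the singular coefficient $2b_r/r$ does no harm to coercivity, whatever its sign.

Let $\beta_q(t)=|t|^q\operatorname{sgn}t$, where $0<q<1$, and let $A>0$. We consider
\begin{equation}\label{semi}
\cM\chi+A\rho^2\beta_q(r^2\chi)=\rho^2f ,
\end{equation}
with the weak formulation $\fa_\rho(\chi,\eta)+A\int\rho\,\beta_q(r^2\chi)\eta=\int\rho f\eta$.

\begin{lemma}\label{exist}
Let $O\subset\R^5$ be bounded and open, let $\rho\in C^1(\overline O)$ be positive, and let $f\in L^2(O)$.
\begin{itemize}
\item[(a)] Equation \eqref{semi} has a unique weak solution in $H^1_0(O)$. It minimizes
\begin{equation}\label{func}
\frac12\fa_\rho(\chi,\chi)+\int_O\rho\Big(\frac{A\,r^{2q}|\chi|^{1+q}}{1+q}-f\chi\Big),
\end{equation}
and it is symmetric if $O$, $\rho$ and $f$ are.
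\item[(b)] Let $\chi_1,\chi_2\in H^1(\R^5)$ be a weak subsolution and a weak supersolution in $O$. If $(\chi_1-\chi_2)_+\in H^1_0(O)$, then $\chi_1\le\chi_2$ in $O$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{coer}, the functional \eqref{func} is coercive and strictly convex. This gives existence and uniqueness, and the symmetry follows from uniqueness. For (b), test with $e=(\chi_1-\chi_2)_+$. Since $\beta_q$ is increasing, $\fa_\rho(e,e)=\fa_\rho(\chi_1-\chi_2,e)\le0$, so $e=0$.
\end{proof}

The barriers used below are Lipschitz continuous, and their second derivatives are $O(1/r)$ near the axis. Such functions belong to $W^{2,3}_{\rm loc}(\R^5)$. It is therefore enough to verify their differential inequalities almost everywhere.

The next lemma returns to $\R^3$ and gives regularity across the axis.

\begin{lemma}\label{reg}
Let $O$ be an axisymmetric open set, $0<\alpha\le1/2$, and let $\rho\in C^{1,\alpha}(O)$ be positive and axisymmetric. Let $\chi\in H^1_{\rm loc}(O)$ be a bounded axisymmetric weak solution of $\cM\chi=F$, with $F$ bounded. Then the functions $U_j=x_j\chi$, $j=2,3$, are weak solutions of
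\begin{equation}\label{Uj}
-\Delta_\bx U_j+\bb\cdot\nabla U_j=x_jF-b_j\chi
\end{equation}
in the three dimensional set $O$, including the axis. They belong to $C^{1,1/2}_{\rm loc}(O)$, and
\begin{equation}\label{back}
\bV=(0,-U_3,U_2),\qquad \psi=x_2U_2+x_3U_3,\qquad \chi(x,r)=\p_{x_3}U_3(x,r,0).
\end{equation}
If $F\in C^{0,\alpha}_{\rm loc}(O)$, then $U_j\in C^{2,\alpha}_{\rm loc}(O)$.
\end{lemma}

\begin{proof}
For $r>0$ we have $\Delta_\bx(x_j\chi)=x_j\Delta_\by\chi$ and $x_jb_r/r=b_j$. This gives \eqref{Uj} off the axis. Next,
\[
|\nabla U_j|^2\,r\,dr\,dx\le C\big(\chi^2r+|\nabla\chi|^2r^3\big)\,dr\,dx,
\]
so $\nabla U_j$ is locally square integrable in three dimensions. A line has zero capacity in $\R^3$. Hence $U_j$ is a weak solution across the axis, and interior regularity \cite{GT} gives $U_j\in C^{1,1/2}_{\rm loc}$.

The identities \eqref{back} follow from the definitions, and the last one shows that $\chi\in C^{0,1/2}_{\rm loc}$. If $F\in C^{0,\alpha}_{\rm loc}$, the right-hand side of \eqref{Uj} is therefore in $C^{0,\alpha}_{\rm loc}$, and Schauder theory applies.
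\end{proof}

We now construct the barrier. Write $D=(\p_x,\p_r)$.

\begin{lemma}\label{barrier}
Given $m\ge3$ and $N\ge1$, there is $\lambda_0\in(0,1)$ with the following property. Let $d>0$ be a $C^2$ function of $(x,r)$ on a set where $|Dd|+d|D^2d|+d|\bb|\le N$. For $0<\lambda\le\lambda_0$, the function
\begin{equation}\label{Gamma}
\Gamma=d^m\big(1+e^{-r/(\lambda d)}\big)
\end{equation}
satisfies $d^m\le\Gamma\le2d^m$, and
\[
\cM\Gamma\ge\frac{d^{m-2}}{2\lambda^2}\quad\text{where }0<r\le\lambda d,\qquad\qquad
\cM\Gamma\ge-\frac{d^{m-2}}{\lambda^2}\quad\text{where }r\ge\lambda d .
\]
\end{lemma}

\begin{proof}
Put $s=r/(\lambda d)$, and write $\Gamma=G(d,r)$ with $G$ given by \eqref{Gamma}. Since $s^ke^{-s}$ is bounded for each $k\ge0$,
\[
|G_d|\le Cd^{m-1},\quad |G_{dd}|\le Cd^{m-2},\quad |G_r|\le\frac{d^{m-1}}\lambda,\quad |G_{rd}|\le\frac{Cd^{m-2}}\lambda .
\]
Moreover,
\[
-G_{rr}-\frac3rG_r=\frac{d^{m-2}}{\lambda^2}\,e^{-s}\Big(\frac3s-1\Big).
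\]
The remaining terms of $\cM\Gamma$ are
\[
-2G_{rd}d_r-G_{dd}|Dd|^2-G_d\Big(d_{xx}+d_{rr}+\frac3rd_r\Big)+\bb\cdot\nabla\Gamma+\frac{2b_r}r\Gamma,
\]
and their sum is bounded by $C(\lambda^{-1}d^{m-2}+d^{m-1}/r)$, with $C=C(m,N)$. Hence
\[
\cM\Gamma\ge\frac{d^{m-2}}{\lambda^2}\Big[e^{-s}\Big(\frac3s-1\Big)-C\lambda\Big(1+\frac1s\Big)\Big].
\]
The bracket is at least $(2/e-2C\lambda)/s$ for $s\le1$, and at least $-1/e-2C\lambda$ for $s\ge1$. It remains to take $\lambda_0$ small.
\end{proof}

\subsection{The degenerate problem in the whole star}

In this subsection $q=1/(2n+5)$ and $m=2n+3$. We fix a symmetric $\sigma$ with $\|\sigma\|_{1,q}\le\delta_0$, and we define $\vp=\vp[\sigma]$, $\rho$ and $\Omega$ by Lemma \ref{pot} and \eqref{defrho}. Then
\[
\tfrac12\vp^n\le\rho\le2\vp^n,\qquad |\bb|\le C/\vp\qquad\text{in }\Omega .
\]

Choose $c_0>0$, independent of $\sigma$, such that $c_0|\nabla\vp|\le1/2$ in $\BB$. For functions on $\Omega\subset\R^3$ define
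\[
\|g\|^{(s)}_{k,\alpha}=\sup_{\bx\in\Omega}\vp(\bx)^{-s}\big\|g\big(\bx+c_0\vp(\bx)\,\cdot\,\big)\big\|_{C^{k,\alpha}(B_1)} .
\]
The weights $s$ add under multiplication and drop by one under differentiation. The quantities $\|\vp^t\|^{(t)}_{1,q}$ for fixed $t\in\R$, $\|\rho^{\pm1}\|^{(\pm n)}_{1,q}$ and $\|\bb\|^{(-1)}_{0,q}$ are bounded uniformly in $\sigma$. If $s\ge k+\alpha$, the extension of $g$ by zero belongs to $C^{k,\alpha}(\R^3)$, with norm at most $C\|g\|^{(s)}_{k,\alpha}$.

If $-\Delta U+\bb\cdot\nabla U=Q$ in $\Omega$, then the interior estimates of \cite[Chapters 6 and 8]{GT}, after rescaling and covering, give
\begin{equation}\label{int}
\begin{aligned}
\|U\|^{(s)}_{1,1/2}&\le C\big(\|\vp^{-s}U\|_0+\|\vp^{2-s}Q\|_0\big),\\
\|U\|^{(s)}_{2,q}&\le C\big(\|\vp^{-s}U\|_0+\|Q\|^{(s-2)}_{0,q}\big).
\end{aligned}
\end{equation}

\begin{proposition}\label{whole}
Let $0<M_-\le M_+$. There is $A_0=A_0(n,M_+)$ such that the following holds for $A\ge A_0$. For each symmetric $\zeta\in C^{0,q}(\overline\BB)$ with $M_-\le\zeta\le M_+$, the equation
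\begin{equation}\label{deg}
\cM\chi+A\rho^2\beta_q(r^2\chi)=\rho^2\vp\,\zeta\qquad\text{in }\Omega
\end{equation}
has exactly one weak solution $\chi\in H^1_{\rm loc}(\Omega)$ with $\chi/\vp^m$ bounded. It is symmetric, and
\begin{gather}
0<\chi\le2\vp^{m}\ \text{ in }\Omega,\qquad \chi(0)\ge1/C_1,\label{w0}\\
\|\chi\|_{H^1}+\|\chi\|^{(2n+1)}_{0,1/2}+\|\psi\|^{(2n+2)}_{1,1/2}\le C_1,\label{w1}\\
\|\bV\|^{(2n+2)}_{2,q}+\|\psi\|^{(2n+2)}_{2,q}\le C_1\big(1+\|\zeta\|_{0,q}\big),\label{w2}
\end{gather}
where $C_1$ depends only on $n$, $A$ and $M_\pm$.
\end{proposition}

\begin{proof}
\textbf{1.} \emph{A supersolution.} Apply Lemma \ref{barrier} with $d=\vp$, and choose $\lambda\le\lambda_0$ such that $8M_+\le\lambda^{-2}$. Since $m-2=2n+1$, the right-hand side of \eqref{deg} is at most $\frac12\lambda^{-2}\vp^{m-2}$. So $\Gamma$ is a supersolution where $r\le\lambda\vp$. Where $r\ge\lambda\vp$, the relation $(m+2)q=1$ gives
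\[
A\rho^2(r^2\Gamma)^q\ge\frac A4\lambda^{2q}\vp^{2n+(m+2)q}=\frac A4\lambda^{2q}\vp^{m-2}.
\]
Hence $\Gamma$ is a supersolution in all of $\Omega$ if $A\ge A_0:=8\lambda^{-2-2q}$.

\smallskip
\textbf{2.} \emph{Existence.} Let $\chi_k$ be the solution in $H^1_0(\{\vp>1/k\})$ given by Lemma \ref{exist}, extended by zero. By comparison, $0\le\chi_k\le\Gamma\le2\vp^m$. Testing the equation with $\chi_k$ and using \eqref{coer}, we get $\|\chi_k\|_{H^1}\le C$. A subsequence converges weakly in $H^1$ and almost everywhere. The limit is a symmetric weak solution with $0\le\chi\le2\vp^m$.

\smallskip
\textbf{3.} \emph{Uniqueness.} Let $e$ be the difference of two solutions. Put $\eta_k=\eta(k\vp)$, where $\eta$ is smooth, $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. Since $\beta_q$ is increasing, $\fa_\rho(e,\eta_k^2e)\le0$. Therefore
\[
\fa_\rho(\eta_ke,\eta_ke)=\fa_\rho(e,\eta_k^2e)+\int\frac{|\nabla\eta_k|^2e^2}{\rho}\le Ck^{n+2-2m}\longrightarrow0,
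\]
and $e=0$ by \eqref{coer}.

\smallskip
\textbf{4.} \emph{Positivity.} Take a ball $\{|\by-\by_0|<\varrho\}\Subset\Omega$ in $\R^5$, and let $N$ be the supremum of $|\bb|$ over it. Put
\[
\underline\Gamma=\tau\big(\varrho^2-|\by-\by_0|^2\big)e^{Nr},\qquad\tau>0.
\]
The terms of $\cM\underline\Gamma$ that contain $1/r$ add up to $(2b_r-3N)\underline\Gamma/r\le0$. All other terms are $O(\tau)$. Thus, for small $\tau$,
\[
\cM\underline\Gamma+A\rho^2\beta_q(r^2\underline\Gamma)\le C(\tau+\tau^q)\le\rho^2\vp M_-
\]
in the ball, and $\chi\ge\underline\Gamma$ there by comparison. For $\by_0=0$, the numbers $\varrho$ and $\tau$ can be chosen independently of $\sigma$ and $\zeta$. This proves \eqref{w0}.

\smallskip
\textbf{5.} \emph{Estimates.} Apply Lemma \ref{reg} with $F=\rho^2(\vp\zeta-A\psi^q)$. We have
\[
|U_j|\le C\vp^{2n+3},\qquad |x_jF-b_j\chi|\le C\vp^{2n}.
\]
The first estimate in \eqref{int}, with $s=2n+2$, and \eqref{back} give \eqref{w1}. Since $t\mapsto t^q$ is H\"older continuous with exponent $q$, it follows that $\|\psi^q\|^{(0)}_{0,q}\le C$. Consequently
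\[
\|x_jF-b_j\chi\|^{(2n)}_{0,q}\le C\big(1+\|\zeta\|_{0,q}\big),
\]
and the second estimate in \eqref{int} gives \eqref{w2}.
\end{proof}

\subsection{The spherical vortex}

We now treat the limit problem for the isentropic core, in which $\rho=1$ and $q=0$. Let $\kappa\approx5.76$ be the first positive zero of the Bessel function $J_{5/2}$. We use two classical facts \cite[\S15.22]{Wat}. The number $\kappa$ lies strictly between the first two positive zeros of $J_{3/2}$, and the first positive zero of $J_\nu$ is larger than $\kappa$ for $\nu=7/2,9/2,\dots$

The function $j(R)=R^{-3/2}J_{3/2}(R)$ solves $-\Delta j=j$ in $\R^5$, and $j'=-R^{-3/2}J_{5/2}$. Hence $j$ decreases on $[0,\kappa]$, with $j(\kappa)<0$ and $j'(\kappa)=0$. Define
\[
\chi_0(\by)=1-\frac{j(|\by|)}{j(\kappa)}\quad\text{for }|\by|\le\kappa,\qquad \chi_0(\by)=0\quad\text{for }|\by|\ge\kappa .
\]
This is the solution of \cite{Pre}. It belongs to $C^{1,1}(\R^5)$, is positive in $B_\kappa$, and satisfies $\chi_0(0)>1$ and
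\begin{equation}\label{chi0}
-\Delta\chi_0+{\bf 1}_{B_\kappa}=\chi_0 .
\end{equation}

Put $\mathcal D=B_{\kappa+1}$. For $\xi\in L^2(\mathcal D)$, let $\cP\xi$ be the minimizer in $H^1_0(\mathcal D)$ of
\[
I_\xi(\chi)=\int_{\mathcal D}\Big(\frac12|\nabla\chi|^2+|\chi|-\xi\chi\Big).
\]
For $g\in L^2(\mathcal D)$, let $Tg\in H^1_0(B_\kappa)$ solve $-\Delta Tg=g$ in $B_\kappa$, and extend $Tg$ by zero.

\begin{lemma}\label{vortex}
\begin{itemize}
\item[(a)] The operator ${\rm Id}-T$ is invertible on the symmetric functions in $L^2(\mathcal D)$, and also on those in $C^{0,1/2}(\overline{\mathcal D})$.
\item[(b)] $\|\cP(\chi_0+g)-\chi_0-Tg\|_{L^2}=o(\|g\|_{L^2})$ as $\|g\|_{L^2}\to0$.
\item[(c)] Let $\chi\in H^1_0(\mathcal D)$ solve \eqref{semi} with $A=1$ and $f=\xi$. Then $\|\chi-\cP\xi\|_{L^2}\to0$ as $q+\|\log\rho\|_0\to0$, uniformly for $\xi$ in bounded subsets of $L^2(\mathcal D)$.
\end{itemize}
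\end{lemma}

\begin{proof}
(a) The operator $T$ is compact on $L^2$. It maps bounded functions to Lipschitz functions, so it is also compact on $C^{0,1/2}$. Suppose that $g=Tg$. Then $g\in H^1_0(B_\kappa)$ and $-\Delta g=g$. The component of $g$ along a spherical harmonic of degree $k$ is a multiple of $R^{-3/2}J_{k+3/2}(R)$, so it vanishes unless $J_{k+3/2}(\kappa)=0$. This happens only for $k=1$. Hence $g(-\by)=-g(\by)$, and $g=0$ if $g$ is symmetric.

(b) Set $E(\chi)=\int_{\mathcal D}|\chi|-\int_{B_\kappa}\chi$. Then $E(\chi)\ge\int_{\mathcal D\setminus B_\kappa}|\chi|$, and $E(\chi)=0$ if $\chi\ge0$ and $\chi$ vanishes outside $B_\kappa$. Let $t_k\to0+$ and $\|g_k\|_{L^2}=1$. By \eqref{chi0}, the function $e_k=(\cP(\chi_0+t_kg_k)-\chi_0)/t_k$ minimizes
\[
e\longmapsto\int_{\mathcal D}\Big(\frac12|\nabla e|^2-g_ke\Big)+t_k^{-2}E(\chi_0+t_ke)
\]
over $H^1_0(\mathcal D)$. Comparison with $e=0$ gives $\|e_k\|_{H^1}\le C$ and $\int_{\mathcal D\setminus B_\kappa}|e_k|\le Ct_k$. Along a subsequence, $g_k\rightharpoonup g$ in $L^2$ and $e_k\rightharpoonup e_*$ in $H^1$, with $e_*\in H^1_0(B_\kappa)$.

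If $\eta\in C_c^\infty(B_\kappa)$, then $E(\chi_0+t_k\eta)=0$ for large $k$. Comparing $e_k$ with $\eta$ and passing to the limit, we get
\[
\int\Big(\frac12|\nabla e_*|^2-ge_*\Big)\le\int\Big(\frac12|\nabla\eta|^2-g\eta\Big).
\]
Hence $e_*=Tg$. Both $e_k$ and $Tg_k$ converge to $Tg$ strongly in $L^2$, which proves (b).

(c) Comparison with $0$ shows that $\chi$ and $\cP\xi$ stay bounded in $H^1_0$. On bounded subsets of $H^1_0$, the difference between \eqref{func} and $I_\xi$ tends to zero uniformly. For the quadratic term this follows from \eqref{coer}, and for the linear term it is clear. For the remaining term, use the compactness of $H^1_0\subset L^2$ and dominated convergence: if $\eta_k\to\eta$ in $L^2$ and $q_k\to0$, then $\int r^{2q_k}|\eta_k|^{1+q_k}\to\int|\eta|$. Therefore
\[
\tfrac12\|\nabla(\chi-\cP\xi)\|_{L^2}^2\le I_\xi(\chi)-I_\xi(\cP\xi)\longrightarrow0 .\qedhere
\]
\end{proof}

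\section{Proof of the main theorems}\label{sec4}

\subsection{Proof of Theorem \ref{red1}}

\subsubsection{Step 1: The iteration set}

By \eqref{profiles}, the function $\mu(t)=\Lambda\Lambda'(t)/t$ is smooth and nonnegative. With extrema taken over $[0,8R_*^2]$, put
\[
M_-=\frac{\min\cS'}{2\gamma},\qquad M_+=\frac{2\max\cS'}{\gamma}+2\max\mu .
\]
Take $A_0$ from Proposition \ref{whole}, and fix $A\ge A_0$. For a constant $M_1\ge M_+$ to be chosen, let
\[
\mathcal J=\big\{(\sigma,\zeta)\text{ symmetric}:\ \|\sigma\|_{1,q}\le\delta_0,\ \ M_-\le\zeta\le M_+,\ \ \|\zeta\|_{0,q}\le M_1\big\}.
\]
This is a nonempty, convex and compact subset of $C^0(\overline\BB)\times C^0(\overline\BB)$.

Given $(\sigma,\zeta)\in\mathcal J$, let $\vp=\vp[\sigma]$, and let $\chi$ be the solution of \eqref{deg}. By \eqref{w0}, $0\le\psi\le8R_*^2$ and $0\le\chi/\vp\le2$. Define $\bv$ and $w$ by \eqref{defv}. Extend $\psi$, $\chi/\vp$ and $w/\vp$ by zero, and set
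\begin{equation}\label{map1}
\tilde\sigma=n\log\Big(1+\eps^2\frac w\vp\Big)-n\eps^2\cS(\psi),\qquad
\tilde\zeta=\Big(1+\eps^2\frac w\vp\Big)\frac{\cS'(\psi)}\gamma+\mu(\psi)\frac\chi\vp .
\end{equation}

\subsubsection{Step 2: The set $\mathcal J$ is mapped into itself}

By \eqref{w1}, $\|\psi\|_{0,q}$ and $\|\chi/\vp\|_{0,q}$ are bounded independently of $M_1$. We can therefore fix $M_1$ so that
\begin{equation}\label{ifsmall}
\|\eps^2w/\vp\|_{0,q}\le\tfrac12\quad\Longrightarrow\quad M_-\le\tilde\zeta\le M_+\ \text{ and }\ \|\tilde\zeta\|_{0,q}\le M_1 .
\end{equation}
With $M_1$ fixed, we use \eqref{w2} and the fact that $t\mapsto t^{1+q}$ is of class $C^{1,q}$ to obtain
\begin{equation}\label{vw}
\|\bv\|^{(n+1)}_{1,q}+\|w\|^{(2n+2)}_{1,q}\le C .
\end{equation}
Since $n>1$, the zero extensions of $\bv$ and $w/\vp$ are bounded in $C^{1,q}(\R^3)$, and that of $\psi$ is bounded in $C^{2,q}(\R^3)$. For small $\eps$, the hypothesis of \eqref{ifsmall} holds, and
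\[
\|\tilde\sigma\|_{1,q}\le C\eps^2\le\delta_0 .
\]
The functions $\tilde\sigma$ and $\tilde\zeta$ are symmetric, because $\psi$ and $|\bv|^2$ are. Hence $(\tilde\sigma,\tilde\zeta)\in\mathcal J$.

\subsubsection{Step 3: Existence of a fixed point}

Let $(\sigma_k,\zeta_k)\to(\sigma,\zeta)$ uniformly in $\mathcal J$. Then $\sigma_k\to\sigma$ in $C^1$ and $\vp[\sigma_k]\to\vp[\sigma]$ in $C^2$. By \eqref{w1} and \eqref{w2}, along a subsequence, $\chi_k$ converges weakly in $H^1$ and locally uniformly in $\Omega$, and $\bV_k$ converges in $C^2_{\rm loc}(\Omega)$. The limit solves \eqref{deg} and lies between $0$ and $2\vp^m$. By uniqueness, it is the function $\chi$ associated with $(\sigma,\zeta)$.

Thus $(\tilde\sigma_k,\tilde\zeta_k)\to(\tilde\sigma,\tilde\zeta)$ pointwise in $\Omega$. The same is true outside $\Omega$, because $\psi_k$, $\chi_k/\vp_k$ and $w_k/\vp_k$ are bounded by $C(\vp_k)_+$. Since $\mathcal J$ is compact, the convergence is uniform. So the map \eqref{map1} is continuous, and Schauder's theorem provides a fixed point.

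At the fixed point, (R1) and (R3) hold. Also,
\[
\vp\zeta=\frac h\gamma\cS'(\psi)+\frac{\Lambda\Lambda'(\psi)}{r^2},\qquad h=\vp+\eps^2w,
\]
so \eqref{deg} is the equation \eqref{GS}, and (R2) holds. The estimates of Theorem \ref{red1} follow from \eqref{w0}, \eqref{vw} and the bound for $\tilde\sigma$.\hfill$\Box$

\subsection{Proof of Theorem \ref{red2}}

We rescale the core to a fixed size. In this subsection $\cM$, $\bb$, $\bV$ and $\psi$ refer to the variable $\bx/\ell\in\mathcal D$ and to the density $\hat\rho=\rho(\ell\,\cdot)$. For the profiles in Theorem \ref{red2}, \eqref{GS} and \eqref{defv} become
\begin{equation}\label{core}
\cM\chi+\hat\rho^2\beta_q(r^2\chi)=\hat\rho^2\chi,\qquad
\bv=\frac{\curl\bV}{\hat\rho}+\bV,\qquad w=\frac{|\psi|^{1+q}}{1+q}-\frac{|\bv|^2}2 .
\end{equation}
The functions $\chi$, $\bv$ and $w$ of the reduced problem are the values of these functions at $\bx/\ell$.

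Let $q\in(0,1/5]$, and let $\sigma$ be symmetric with $\|\sigma\|_{1,q}\le\ell\le\delta_0$. Since $\vp(0)=1$, we have $\|\log\hat\rho\|_{C^{1,q}(\overline{\mathcal D})}\le C\ell$, with $C$ independent of $q$. We take $\ell$ so small that
\begin{equation}\label{smallb}
\vp(\ell\,\cdot)\ge\tfrac12,\qquad \tfrac12\le\hat\rho\le2,\qquad 5(\kappa+1)|\bb|\le1\qquad\text{in }\mathcal D .
\end{equation}
Fix a smooth radial function $\vartheta$ with $0\le\vartheta\le1$, equal to $1$ on $B_{\kappa+1/2}$ and supported in $B_{\kappa+3/4}$.

\subsubsection{Step 1: Two barriers}

Let $\xi$ be symmetric with $\|\xi\|_0\le M_0:=\|\chi_0\|_0+1$. Let $\chi\in H^1_0(\mathcal D)$ be the solution of
\begin{equation}\label{frozen}
\cM\chi+\hat\rho^2\beta_q(r^2\chi)=\hat\rho^2\xi .
\end{equation}
By \eqref{smallb}, $\cM(2\kappa+2-r)\ge2/r\ge2/(\kappa+1)$ in $\mathcal D$. Comparison gives
\[
|\chi|\le2(\kappa+1)M_0\,(2\kappa+2-r).
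\]
Hence $\cM\chi$ is bounded independently of $q$. By Lemma \ref{reg} and interior estimates,
\begin{equation}\label{unif}
\|\chi\|_{C^{0,1/2}(B_{\kappa+7/8})}+\|\psi\|_{C^{1}(B_{\kappa+7/8})}\le C,
\end{equation}
where $C$ does not depend on $q$, $\ell$, $\sigma$ or $\xi$.

The second barrier lives on the shell $\Sigma=\{\kappa+\frac14<|\by|<\kappa+1\}$. Let $d=(\kappa+\frac12-|\by|)_+$. Where $d>0$, define $\Gamma$ by \eqref{Gamma} with $m=3$ and $\lambda=\lambda_0(3,2)$, and put $\Gamma=0$ elsewhere. Since $\Gamma=O(d^3)$ and $\nabla\Gamma=O(d^2)$, we have $\Gamma\in W^{2,3}(\Sigma)$. Since $d\le1/4$ in $\Sigma$, we also have $\hat\rho^2\Gamma\le d/2$. For $0<\tau\le1$ and $r\ge\lambda d$,
\[
\hat\rho^2\beta_q(r^2\tau\Gamma)\ge\tfrac14(\lambda^2\tau d^5)^q\ge\tfrac14(\lambda^2\tau)^{1/5}d .
\]
Fix $\tau\in(0,1]$ so small that $\frac14(\lambda^2\tau)^{1/5}\ge\tau(\lambda^{-2}+1)$. This choice does not depend on $q$ or $\ell$. By Lemma \ref{barrier},
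\begin{equation}\label{dead}
\cM(\tau\Gamma)+\hat\rho^2\beta_q(r^2\tau\Gamma)\ge\hat\rho^2\tau\Gamma\quad\text{in }\Sigma,\qquad
\tau\Gamma\ge\frac\tau{64}\quad\text{on }\p B_{\kappa+1/4}.
\end{equation}

\subsubsection{Step 2: The iteration}

Given $\sigma$ and $\xi$ as above, solve \eqref{frozen}, define $\bv$ and $w$ by \eqref{core}, and set
\begin{equation}\label{map2}
\begin{aligned}
\tilde\xi&=\chi_0+({\rm Id}-T)^{-1}\big(\vartheta\chi-\chi_0-T(\xi-\chi_0)\big),\\
\tilde\sigma(\bx)&=n\log\Big(1+\eps^2\frac{(\vartheta w)(\bx/\ell)}{\vp(\bx)}\Big).
\end{aligned}
\end{equation}
Here $\tilde\sigma=0$ outside $B_{(\kappa+1)\ell}$. By \eqref{unif} and Lemma \ref{vortex}(a), $\|\tilde\xi\|_{C^{0,1/2}}\le M_2$ for a constant $M_2$ independent of $q$ and $\ell$. We may assume that $M_2\ge\|\chi_0\|_{C^{0,1/2}}$. For $\delta>0$, let $\mathcal J'$ be the set of symmetric pairs $(\sigma,\xi)$ with
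\[
\|\sigma\|_{1,q}\le\ell,\qquad \|\xi\|_{C^{0,1/2}(\overline{\mathcal D})}\le M_2,\qquad \|\xi-\chi_0\|_{L^2(\mathcal D)}\le\delta .
\]
This set is nonempty, convex and compact in the uniform topology. We choose the parameters in the order $\delta$, then $q$ and $\ell_0$, then $\eps$.

By the Arzel\`a--Ascoli theorem, if $\delta$ is small, then
\begin{equation}\label{close}
\|\xi-\chi_0\|_0\le\tau/64\qquad\text{on }\mathcal J' .
\end{equation}
In particular $\|\xi\|_0\le M_0$. Since $\vartheta\chi_0=\chi_0$ and $\vartheta Tg=Tg$,
\[
\|\tilde\xi-\chi_0\|_{L^2}\le C\|\cP\xi-\chi_0-T(\xi-\chi_0)\|_{L^2}+C\|\chi-\cP\xi\|_{L^2}.
\]
By Lemma \ref{vortex}(b), we can fix $\delta$ so that \eqref{close} holds and the first term is at most $\delta/2$. By Lemma \ref{vortex}(c), we can then fix $q$ and $\ell_0$ so that the second term is at most $\delta/2$ for all $\ell\le\ell_0$.

By \eqref{unif}, the function $\hat\rho^2(\xi-\beta_q(\psi))$ is bounded in $C^{0,q}(B_{\kappa+7/8})$. Lemma \ref{reg} and Schauder estimates show that $\bV$ is bounded in $C^{2,q}(B_{\kappa+3/4})$. Hence $\bv$ and $w$ are bounded in $C^{1,q}(B_{\kappa+3/4})$. If $\eps$ is small depending on $\ell$, it follows that
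\[
\|\tilde\sigma\|_{1,q}\le C\eps^2\ell^{-2}\le\ell .
\]

Thus \eqref{map2} maps $\mathcal J'$ into itself. It is continuous: if the data converge uniformly, the solutions of \eqref{frozen} are bounded in $H^1_0(\mathcal D)$ and satisfy the interior bounds above, and every limit point is the unique solution for the limiting data. Schauder's theorem gives a fixed point. At this point, $\tilde\xi=\xi$ means that $\xi=\vartheta\chi$.

\subsubsection{Step 3: Removal of the cut-off}

On $\p B_{\kappa+1/4}$ we have $\chi=\xi$ and $\chi_0=0$. By \eqref{close} and \eqref{dead}, the function $e=(\chi-\tau\Gamma)_+$ therefore belongs to $H^1_0(\Sigma)$. Where $e>0$, we have $\xi=\vartheta\chi\le\chi$. Testing \eqref{frozen} and \eqref{dead} with $e$, and using \eqref{coer}, we get
\[
\frac12\int_\Sigma|\nabla e|^2\le\fa_{\hat\rho}(e,e)\le\int_\Sigma\hat\rho\,(\xi-\tau\Gamma)\,e\le2\int_\Sigma e^2 .
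\]
The width of $\Sigma$ is less than one. So along almost every ray,
\[
\int|\p_Re|^2R^4\,dR=\int\big(|\p_R(R^2e)|^2+2R^2e^2\big)dR\ge\pi^2\int e^2R^4\,dR .
\]
Since $\pi^2>4$, we conclude that $e=0$. The same argument applies to $-\chi$. Hence $|\chi|\le\tau\Gamma$ in $\Sigma$, and $\chi=0$ outside $B_{\kappa+1/2}$.

Consequently $\vartheta\chi=\chi$ and $\vartheta w=w$. Extend $\chi$ by zero. Then \eqref{core} holds, and so does \eqref{sig} with $\cS=0$. After undoing the scaling, we obtain a solution of (R1)--(R3). It satisfies the estimates of Theorem \ref{red2}, because $\kappa+\frac12<7$ and $\chi(0)\ge\chi_0(0)-\tau/64>\frac12$.\hfill$\Box$

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}

Take a solution of the reduced problem from Theorem \ref{red1} or Theorem \ref{red2}. Extend $\rho$ by zero to $\R^3$, let $\Phi$ be its Newtonian potential, and define $\bu$, $S$ and $h$ by \eqref{ansatz}. By (R1), $\vp-\Phi$ is a constant $K_0$ in $\BB$. By \eqref{sig}, $h=e^S\rho^{1/n}$ in $\Omega$. Hence Lemma \ref{crocco} shows that \eqref{EP} holds in $\Omega$.

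Since $n>1$, the functions $\rho$, $p$, $\bu$, $S$ and $\rho\cB$ belong to $C^1(\R^3)$, and $\Phi\in C^2(\R^3)$. Every term in \eqref{EP} is therefore continuous, and the equations are trivially satisfied outside $\overline\Omega$. So \eqref{EP} holds everywhere.

By \eqref{mono}, $\Omega$ is a star-shaped $C^2$ domain. Moreover, $nc^2=\vp(1+\eps^2w/\vp)$ belongs to $C^1(\overline\Omega)$, is comparable to $\vp$, and has gradient $\nabla\vp\ne0$ on $\p\Omega$. By \eqref{potest}, $\|\rho-\rho_0\|_0\le C\eps^2$. On the axis, $\rho\bu=2\eps\chi\,\be_x$. This proves Theorem \ref{main2}, and all of Theorem \ref{main1} except for the first sentence of (c).

To prove that sentence, let $Z$ be the set of points of $\Omega\setminus\{r=0\}$ at which $\nabla\psi=0$. The gradient of a $C^1$ function vanishes almost everywhere on its zero set. Hence $\nabla^2\psi=0$ almost everywhere on $Z$. By \eqref{defM} and \eqref{GS}, the function
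\[
f=\frac h\gamma\cS'(\psi)+\frac{\Lambda\Lambda'(\psi)}{r^2}-A\psi^q
\]
then vanishes almost everywhere on $Z$. Since $\psi>0$, this function is $C^1$ in $\Omega\setminus\{r=0\}$. So $\p_xf=0$ almost everywhere on $Z$ as well.

On the other hand,
\[
h=\vp+\eps^2\Big(\cK(\psi)-\frac{|\nabla\psi|^2}{2\rho^2r^2}-\frac{\Lambda(\psi)^2}{2r^2}\Big),
\]
so $\p_xf=\gamma^{-1}\cS'(\psi)\,\p_x\vp$ at every point of $Z$. By \eqref{mono}, this is nonzero unless $x=0$. Therefore $Z$ has measure zero, that is, $\bu_m\ne0$ almost everywhere in $\Omega$.

By Sard's theorem, the critical values of the $C^2$ function $\psi(x,r)$ form a null set. Since $\nabla\psi\ne0$ almost everywhere, the coarea formula shows that almost every point of $\Omega$ lies on a regular level set with $\psi>0$. Such a level set is compact in the open half-plane, so it is a finite union of closed curves. The field $\bu_m$ is tangent to these curves and does not vanish on them. This completes the proof of Theorem \ref{main1}.\hfill$\Box$

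\end{document}
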